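# A short proof of the Bellon–Clavier theorem on the Borel singularities of the Wess–Zumino anomalous dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellon and Clavier determined the positions, exponents and arithmetic content of the Borel singularities of the anomalous dimension that solves the one-loop Schwinger–Dyson equation of the massless Wess–Zumino model. Their argument presupposes that the Borel transform can be continued and that its singularities are algebraic. We give a simpler proof that needs neither assumption. We factor the equation into one-variable functions of two first-order operators. A contraction then locates the singularities, and a triangular recursion gives their exponents and coefficients. The bound on zeta weights, previously obtained at the first two singularities, follows at all of them.

## 1. Statement and background

Let
$$
H(x,y)=\frac{\Gamma(1-x-y)\Gamma(1+x)\Gamma(1+y)}{\Gamma(2+x+y)\Gamma(1-x)\Gamma(1-y)}=\sum_{i,j\ge0}H_{ij}x^iy^j .
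$$
The anomalous dimension is the formal series $\gamma=a+O(a^2)$ determined by
$$
\gamma=a\sum_{i,j\geq 0}H_{ij}\gamma_i\gamma_j,\qquad \gamma_0=1,\qquad \gamma_{i+1}=\gamma\Bigl(1+3a\frac d{da}\Bigr)\gamma_i. \tag{1}
$$

**Borel transform.** We use $(3a)^\tau\mapsto \xi^{\tau-1}/\Gamma(\tau)$, so our point $\xi=k$ is the point $k/3$ of [1]. For $f\in\mathbb C[[a]]$, write $\hat f$ for the transform of $f-f(0)$. Products become convolutions, and $\partial=3a^2\,d/da$ becomes multiplication by $\xi$.

**Singularities.** Let $\mathbb D=\{|\xi|<1/3\}$, and let $\widetilde{\mathbb D}$ be the universal cover of $\mathbb D\setminus\{0\}$. A *singularity* is an element of
$$M=\mathcal O(\widetilde{\mathbb D})/\mathcal O(\mathbb D).$$
All bounds on $\widetilde{\mathbb D}$ are meant as $\xi\to0$, uniformly in each sector of finite opening.

Suppose that $\hat f$ continues along all paths avoiding $\mathbb Z$, and let $k\ne0$ be an integer. Follow the segment from $0$ to $k$, passing above or below each intermediate integer. The *alien derivative* $\Delta_kf\in M$ is the average of the resulting branches of $\hat f(k+\xi)$, where a path with $r$ passages above has weight $r!\,(|k|-1-r)!/|k|!$. For $k=\pm1$ it is simply the singularity of $\hat f$ at $k$.

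Let $3a$ act on $M$ by taking a primitive, and put $\operatorname{var}\psi(\xi)=\psi(\xi)-\psi(e^{-2\pi i}\xi)$. We say that $\psi\in M$ *has the expansion* $\tilde\psi\in a^\sigma\mathbb C[[a]]$ if, for all large $\nu$,

- $a^\nu\psi$ has a bounded representative, and
- $\operatorname{var}(a^\nu\psi)$ is the Borel transform of $a^\nu\tilde\psi$, which is required to converge.

This determines $\psi$, because a bounded function with zero variation is holomorphic. Explicitly, the expansion $\sum c_n(3a)^{\beta+1+n}$ with $\beta\notin\mathbb Z$ means that $\psi$ is a fixed nonzero multiple of $\sum c_n\xi^{\beta+n}/\Gamma(\beta+n+1)$. For $\beta\in\mathbb Z$, replace $\xi^j/\Gamma(j+1)$ by $\xi^j\log\xi/j!$ if $j\ge0$, and by $(d/d\xi)^{-j}\log\xi$ if $j<0$. These are the "algebraic singularities of order $\beta$" of [1].

**Weights.** As in [1], give $\zeta(2j+1)$ the weight $2j$. Let $Z_n$ be the $\mathbb Q$-span of the products of odd zeta values of total weight at most $n$, including the empty product. Put
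$$
\mathcal W=\Bigl\{\sum_{n\ge0} c_na^n:\ c_n\in Z_n\Bigr\}.
$$

**Theorem.**

1. *The series $\hat\gamma$ converges for $|\xi|<1$ and continues analytically along every path in $\mathbb C\setminus\mathbb Z$ starting in that disc.*
2. *For each integer $k\neq0$, the singularity $\Delta_k\gamma$ has the expansion $S_k\,a^{\beta_k+1}\Phi_k(a)$, where $S_k\in\mathbb C$, $\Phi_k\in1+a\mathbb C[[a]]$, and*
$$
\beta_k=\tfrac23(k-1)\quad(k\ge1),\qquad \beta_{-1}=-\tfrac53,\qquad \beta_{k}=-\tfrac23(|k|-1)\quad(k\le-2).
$$
3. *For every $k\ne0$ we have $\Phi_k\in\mathcal W$. That is, its $n$-th coefficient is a rational polynomial in odd zeta values, of weight at most $n$.*

**Previous results.** The positions, the exponents and the odd-zeta property are due to Bellon and Clavier [1, §3], as is the weight bound for $k=\pm1$. Their work followed the low-order computations of [2]. For $|k|\ge2$ the statements concern alien derivatives, as explained in [1, §3.5] and [3, §3.1]. The latter paper rederives the exponents for $k>0$ from formal transseries. The study of the two-point function in [4] takes the continuability of $\hat\gamma$ as an input. I know of no simpler proof than that of [1], and of none that removes its assumptions.

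As in [1], the constants $S_k$ are left undetermined, and we do not prove that they are nonzero. The numerical study of growth at infinity in [1, §4] is not part of the theorem.

**What is new.** The argument of [1] uses a two-variable contour representation of the propagator, subtraction of the poles of $H$, an auxiliary unknown for each positive pole, and a triple expansion to control weights. Sections 2, 4 and 6 below replace all of this by a factorisation, a commutation identity and a recursion. They also give the weight bound for every $k$. Sections 3 and 5 prove the two facts that [1] assumes: continuability, and the algebraic type of the singularities.

Beyond standard complex and functional analysis, we use one general result, which [1] also uses: Écalle's Leibniz rule for $\Delta_k$, stated in (5). We rely on the literature for it only in parts 2 and 3 with $|k|\ge2$.

## 2. Factoring the equation

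Let $\gamma_E$ be Euler's constant. Define the entire functions
$$
A(s)=\frac{e^{\gamma_Es}}{\Gamma(1-s)},\qquad B(s)=\frac{e^{-\gamma_Es}}{\Gamma(1+s)},\qquad C(s)=\frac{e^{-\gamma_Es}}{\Gamma(2+s)},
$$
and put $g=A/B$ and $h=C/A$. Then $H(x,y)=g(x)g(y)h(x+y)$. The poles of $g$ are the negative integers, and those of $h$ are the positive integers. The Taylor series of $\log\Gamma$ gives
$$
g(s)=\exp\Bigl(-2\sum_{j\ge1}\frac{\zeta(2j+1)}{2j+1}s^{2j+1}\Bigr),\qquad h(s)=\frac1{(1+s)g(s)}. \tag{2}
$$

Write $\gamma=aY$, and for $j\in\mathbb Z$ set
$$D_j=Y(\partial+ja).$$
These operators raise the order in $a$, so $\varphi(D_j)$ makes sense for every power series $\varphi$. We have
$$\gamma_i=D_1^i1,\qquad D_2(f_1f_2)=(D_1f_1)f_2+f_1D_1f_2.$$
The linear map $x^iy^j\mapsto\gamma_i\gamma_j$ therefore sends $g(x)g(y)$ to $(g(D_1)1)^2$, and turns multiplication by $x+y$ into $D_2$. Thus (1) is equivalent to
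$$
\boxed{\,F=g(D_1)1,\qquad Y=h(D_2)(F^2).\,} \tag{3}
$$
Modulo $a^{n+1}$, the right-hand sides depend only on $Y$ modulo $a^n$. Hence there is a unique formal solution, obtained by iterating from $Y=1$. By (2), it satisfies $Y=1-2a+O(a^2)$.

The factorisation of $H$ is the classical position-space evaluation of the one-loop integral. Letting a Mellin transform act as a function of the renormalisation-group operator is an idea found in [5] and, for one insertion place, in [6].

## 3. Location of the singularities

We solve (3) in a Banach algebra of continuable germs.

Put $d(\xi)=\operatorname{dist}(\xi,\mathbb Z)$ and fix $K>0$. Call a $C^1$ path $p:[0,1]\to\mathbb C\setminus\mathbb Z$ *slow* if
$$|p(0)|<\tfrac12\qquad\text{and}\qquad|p'|<K\,d(p).$$
Every $C^1$ path in $\mathbb C\setminus\mathbb Z$ with $|p(0)|<1/2$ is slow for large $K$.

Gronwall's inequality gives $|p(t)|\le e^K|p(0)|$ and $d(p(t))\ge e^{-K}|p(0)|$. In particular, $d(p(t))\ge e^{-2K}|p(t)|$. The closure $\Sigma$ of the union of all slow paths is therefore compact, contains $0$, and contains no other integer.

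Let $\mathcal B_K$ consist of the $f\in\mathbb C[[a]]$ such that $\hat f$ converges for $|\xi|<1/2$, continues along all slow paths, and is uniformly bounded on them. For a parameter $\lambda>0$ put $\mu=8\lambda e^K$ and
$$
W(r)=\frac{\lambda e^{2\mu r}}{(1+\mu r)^2},\qquad
\|f\|=|f(0)|+\sup_{p\text{ slow},\ t\in[0,1]}\frac{|\hat f(p(t))|}{W(|p(0)|)} .
$$
Since $W\geq\lambda$ and $\partial$ acts as multiplication by $\xi$,
$$
\|a\|\le\frac1{3\lambda},\qquad\|\partial\|\le e^K,\qquad\|(s-\partial)^{-1}\|\le\frac1{\operatorname{dist}(s,\Sigma)}\quad(s\notin\Sigma). \tag{4}
$$

**Lemma 1.** *$\mathcal B_K$ is a Banach algebra.*

*Proof.* Small translates of a slow path are slow. A Cauchy sequence therefore converges uniformly on discs of fixed radius along each slow path. This gives completeness.

For products, let $p$ be slow. For $0\le s\le1$, solve
$$
q_s'=p'\,\frac{d(q_s)}{d(q_s)+d(p-q_s)},\qquad q_s(0)=s\,p(0).
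$$
The denominator is at least $d(p)$, because $\mathbb Z$ is closed under addition. Since $d$ is $1$-Lipschitz, the fraction is $1/d(p)$-Lipschitz in $q_s$, so the vector field is $K$-Lipschitz. Consequently:

- $q_0=0$ and $q_1=p$;
- for $0<s<1$, both $q_s$ and $p-q_s$ are slow (they avoid $\mathbb Z$ by Gronwall's inequality);
- $s\mapsto q_s(t)$ is Lipschitz with constant $e^K|p(0)|$.

Let $f_1,f_2\in\mathcal B_K$ have no constant term. The curves $s\mapsto q_s(t)$ deform the segment $[0,p(0)]$ into a contour from $0$ to $p(t)$, and both factors of the convolution integrand stay holomorphic along them. By Cauchy's theorem, $\hat f_1*\hat f_2$ continues along $p$, with value
$$
\int_0^1\hat f_1(q_s(t))\,\hat f_2\bigl(p(t)-q_s(t)\bigr)\,\frac{\partial q_s(t)}{\partial s}\,ds .
$$
With $r=|p(0)|$, the modulus of this integral is at most $\|f_1\|\|f_2\|\,e^K(W*W)(r)$. Finally,
$$
(W*W)(r)\le \frac{2\lambda^2e^{2\mu r}}{(1+\mu r/2)^2}\int_0^{r/2}\frac{dx}{(1+\mu x)^2}\le\frac{8\lambda}{\mu}W(r)=e^{-K}W(r).\qquad\square
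$$

This deformation is due to Sauzin [7], and Kamimoto [8] iterates such deformations over trees. The observation here is that it splits a slow path into slow paths with the *same* $K$, so no iterated estimates are needed.

**Proof of part 1.** Choose a cycle $\mathcal C$ that winds once around $\Sigma$ and not around any nonzero integer. For $y,b\in\mathcal B_K$ and $j=1,2$, consider the operators $D_j(y,b)=(1+y)(\partial+jb)$.

By (4) and the Neumann series, there is an $\varepsilon>0$ such that their resolvents are uniformly bounded on $\mathcal C$ for $\|y\|,\|b\|<\varepsilon$. Both $\varepsilon$ and the bound are independent of $\lambda$. For $\varphi=g,h$, define
$$\varphi(D)=\frac1{2\pi i}\oint_{\mathcal C}\varphi(s)(s-D)^{-1}ds.$$
Then
$$
T(y,b)=h(D_2(y,b))\Bigl[\bigl(g(D_1(y,b))1\bigr)^2\Bigr]-1
$$
is holomorphic for $\|y\|,\|b\|<\varepsilon$, and is bounded there by a constant $L$ independent of $\lambda$.

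We have $T(y,0)=0$, because $D_j(y,0)1=0$ and $g(0)=h(0)=1$. For large $\lambda$, the Schwarz lemma thus gives
$$\|T(y,a)\|\le L\|a\|/\varepsilon=O(1/\lambda)\qquad(\|y\|<\varepsilon).$$
By Cauchy's estimate, $T(\cdot,a)$ is then a contraction of the ball $\|y\|\le\varepsilon/2$ once $\lambda$ is large enough. Let $y$ be its fixed point.

The operators $D=D_j(y,a)$ raise the order in $a$, so $(s-D)^{-1}=\sum_n s^{-n-1}D^n$ coefficientwise. The Cauchy integrals therefore agree with the formal substitutions of Section 2, and $1+y$ is the formal solution $Y$.

Hence $Y$, $F$ and $\gamma$ belong to $\mathcal R=\bigcap_K\mathcal B_K$. Their Borel transforms are regular at $0$ and continue along all paths avoiding $\mathbb Z$. In particular, they converge in the unit disc. $\square$

## 4. The linear equation for a singularity

Fix an integer $k\ne0$ and write $\Delta=\Delta_k$. The space $M$ is Hausdorff, since $\mathcal O(\mathbb D)$ is closed in $\mathcal O(\widetilde{\mathbb D})$ by the maximum principle. Convergence in every $\mathcal B_K$ implies locally uniform convergence of every branch, so $\Delta:\mathcal R\to M$ is continuous.

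**Operators on singularities.** Let $\mathcal V$ be the algebra of Volterra operators
$$
\psi\longmapsto\chi(\xi)\psi(\xi)+\int_{\xi_0}^\xi\kappa(\xi,\eta)\psi(\eta)\,d\eta,
$$
where $\chi$ and $\kappa$ are bounded and holomorphic on $\mathbb D$ and $\mathbb D^2$. It is a Banach algebra for the norm $\sup|\chi|+\sup|\kappa|$. Its action on $M$ does not depend on $\xi_0\in\widetilde{\mathbb D}$.

Call $\chi$ the *symbol*; symbols multiply under composition. An operator whose symbol is bounded away from zero is invertible, since the $n$-th iterate of a kernel $\kappa$ is bounded by $(\sup|\kappa|)^n/(n-1)!$.

Let $f\in\mathcal R$ act on $M$ with $\chi=f(0)$ and $\kappa=\hat f(\xi-\eta)$. Let $\partial$ act on $M$ as multiplication by $k+\xi$. Then $\Delta\partial=\partial\Delta$, and
$$D_j(f\psi)=(D_jf)\psi+fD_0\psi\qquad(f\in\mathcal R,\ \psi\in M).$$
The operator $D_j\in\mathcal V$ has symbol $k+\xi$, so its spectrum lies in $k+\overline{\mathbb D}$. For $\varphi$ holomorphic near this disc, the holomorphic functional calculus defines $\varphi(D_j)\in\mathcal V$, with symbol $\varphi(k+\xi)$.

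Écalle's Leibniz rule ([9]; see [10, §3.3] for general singularities) states that
$$
\Delta(f_1f_2)=f_1\,\Delta f_2+f_2\,\Delta f_1\qquad(f_1,f_2\in\mathcal R). \tag{5}
$$
For $k=\pm1$ it follows by cutting the convolution integral at its midpoint.

**A commutation identity.** The operators $Y$ and $D_0$ are invertible in $\mathcal V$, so we may define $\theta\in M$ by $\Delta Y=YD_0\theta$. For $f\in\mathcal R$ put
$$
\nabla_jf=\Delta f+(D_jf)\,\theta .
$$
By (5) and $\Delta a=0$, we have $\Delta(D_jf)=D_j\Delta f+(D_jf)D_0\theta$. Hence
$$
\nabla_jD_jf=D_j\Delta f+(D_jf)D_0\theta+(D_j^2f)\theta=D_j\nabla_jf .
$$
Since $D_j$ is bounded on each $\mathcal B_K$, we may sum Taylor series and obtain $\nabla_j\varphi(D_j)=\varphi(D_j)\nabla_j$ for every entire $\varphi$.

Put $m=Y\theta$ and $w=\nabla_1F$. Directly from the definitions,
$$
\nabla_11=am,\qquad\nabla_2Y=D_2m,\qquad\nabla_2(F^2)=2Fw,
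$$
and
$$
\Delta\gamma=aYD_0Y^{-1}m. \tag{6}
$$

Clearing denominators in (3) gives $B(D_1)F=A(D_1)1$ and $A(D_2)Y=C(D_2)(F^2)$. Apply $\nabla_1$ to the first equation and $\nabla_2$ to the second:
$$
B(D_1)w=A(D_1)(am),\qquad A(D_2)D_2m=2C(D_2)(Fw).
$$
The functions $B$ and $C$ vanish only at negative integers, and $A$ only at positive integers, so we can always eliminate one unknown. Write $\ell(s)=s/h(s)=s(1+s)g(s)$. For $k>0$ we get
$$
Pm=0,\qquad P=\ell(D_2)-2F\,g(D_1)\,a. \tag{7}
$$
For $k<0$ we get
$$
Pw=0,\qquad P=\tfrac1g(D_1)-2a\,\tfrac1\ell(D_2)\,F,\qquad m=2\,\tfrac1\ell(D_2)(Fw). \tag{8}
$$
Here $a$ and $F$ act as operators. Since $a$ has symbol $0$, the symbol of $P$ is $\ell(k+\xi)$ in (7) and $1/g(k+\xi)$ in (8). In both cases it is $\xi$ times a function holomorphic and nonzero on $\overline{\mathbb D}$.

## 5. The singularities are algebraic

Let $Q$ be a sum of products of elements of $\mathcal R$, of $Y^{-1}$, and of operators $\varphi(D_j)$. Such a $Q$ also acts formally on $a^\sigma\mathbb C[[a]]$. Series act by multiplication, $\partial$ acts as $k+3a^2\,d/da$, and $\varphi(D_j)$ acts by its Taylor series in $D_j-k$.

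**Lemma 2.**

(a) *If $\psi\in M$ has the expansion $\tilde\psi$, then $Q\psi$ has the expansion $Q\tilde\psi$.*

(b) *If $P\psi=0$, then $\psi$ has an expansion in $a^\sigma\mathbb C[[a]]$ for some $\sigma\in\mathbb C$.*

*Proof.* Since $aD_j=D_{j-3}a$, we have $a^\nu Q=Q_\nu a^\nu$, where $Q_\nu$ is obtained by lowering every index $j$ by $3\nu$. It has the same symbol as $Q$. On bounded functions we may take $\xi_0=0$. With this choice, elements of $\mathcal V$ preserve boundedness and commute with $\operatorname{var}$.

(a) Take $\xi_0=0$ and $\operatorname{Re}\tau>0$. Elements of $\mathcal V$ preserve $\xi^{\tau-1}\mathcal O(\mathbb D)$, and $D_j-k$ raises $\tau$ by one. On these spaces, $\mathcal R$, $Y^{-1}$ and $\partial$ act as the Borel images of their formal actions. By Taylor's formula with remainder, so does $\varphi(D_j)$. Now use
$$\operatorname{var}(a^\nu Q\psi)=Q_\nu\operatorname{var}(a^\nu\psi).$$

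(b) Divide by the nonvanishing factor of the symbol. A representative of $\psi$ then satisfies
$$\xi\psi(\xi)=r(\xi)+\int_{\xi_0}^\xi\kappa(\xi,\eta)\psi(\eta)\,d\eta,\qquad r\in\mathcal O(\mathbb D).$$
Integrate first along a circle and then radially. Gronwall's inequality gives $\psi=O(|\xi|^{-1-\sup|\kappa|})$. Hence $a^\nu\psi$ is bounded for large $\nu$. Its variation $u$ is bounded and is killed by $P_\nu$, so, with a new kernel,
$$
\xi u(\xi)=\int_0^\xi\kappa(\xi,\eta)u(\eta)\,d\eta. \tag{9}
$$

Put $\tau=\kappa(0,0)$ and $U=\int_0^\xi u$. We claim that, for every bounded solution of (9), the function $\xi^{-\tau}U$ has a limit at $0$, and that this limit vanishes only if $u=0$.

Suppose that $u=O(|\xi|^c)$, with $c>-1$ and $c-\operatorname{Re}\tau\notin\mathbb Z$. Such a $c$ exists because $u$ is bounded. By (9),
$$
\xi^{\tau+1}(\xi^{-\tau}U)'=\xi u-\tau U=O(|\xi|^{c+2}).
$$
Integrating gives $U=\Lambda\xi^\tau+O(|\xi|^{c+2})$. If $c+2<\operatorname{Re}\tau$, we may take $\Lambda=0$. Otherwise $\Lambda=\lim\xi^{-\tau}U$. Whenever $\Lambda=0$, the displayed estimate improves the bound on $u$ to $O(|\xi|^{c+1})$.

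Iterating, we see that the limit exists, and that if it is zero then $u=O(|\xi|^c)$ for every $c$. In that case let $X$ be the supremum of $|u(\xi)|/|\xi|^c$ on a radius $0<|\xi|\le1/4$. By (9), $X\le X\sup|\kappa|/(c+1)$, so $X=0$ for large $c$. This proves the claim.

The function $u(e^{2\pi i}\xi)-e^{2\pi i\tau}u(\xi)$ solves (9), and its limit in the sense of the claim is zero. It therefore vanishes. Thus $\xi^{-\tau}U$ is single-valued and bounded, hence holomorphic, and $u\in\xi^{\tau-1}\mathcal O(\mathbb D)$. If $u\neq0$, then $\operatorname{Re}\tau\ge1$, because $U=O(|\xi|)$. So $u$ is the Borel transform of a series in $a^\tau\mathbb C[[a]]$, as required. $\square$

## 6. Exponents and coefficients

By Lemma 2, it remains to solve (7) and (8) in formal series and substitute in (6).

**Bookkeeping.** The set $\mathcal W$ is an $a$-adically closed $\mathbb Q$-algebra, stable under $a\,d/da$. Consequently $1+a\mathcal W$ is a multiplicative group containing $\exp(a\mathcal W)$. We also write $\mathcal W$ for the same ring in a variable $t$.

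Say that an operator has *degree $e$* if it maps $a^n\mathcal W$ into $a^{n+e}\mathcal W$ for all $n\geq0$. Since $Z_ra^r\subset\mathcal W$,
$$
\text{if } E \text{ has degree } 1 \text{ and }\varphi\in t^e\mathcal W,\text{ then }\varphi(E)\text{ has degree }e. \tag{10}
$$

By (2), $g(t)$ and $h(t)$ lie in $1+t\mathcal W$. If $Y\in1+a\mathcal W$, the operators $D_j$ of Section 2 have degree $1$. The iteration defining the solution of (3) therefore stays in $1+a\mathcal W$, and
$$Y,F\in1+a\mathcal W.$$

The functional equation $g(s+1)=-e^{2\gamma_E}s(s+1)g(s)$ shows that, up to a nonzero constant factor,
$$
g(k+t)\in t^{\operatorname{sgn}k}(1+t\mathcal W). \tag{11}
$$
We drop this factor from both $g$ and $\ell$. Doing so only multiplies $P$, and the expression for $m$ in (8), by nonzero constants.

**The exponent.** If the unknown in (7) or (8) is zero, then $\Delta\gamma=0$, and we take $S_k=0$. Otherwise its expansion is a multiple of $a^\sigma\Psi$, where $\Psi=\sum\Psi_na^n$ and $\Psi_0=1$. Conjugation by $a^\sigma$ turns $D_j-k$ into
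$$
E_j=k(Y-1)+aY\Bigl(j+3\sigma+3a\frac d{da}\Bigr).
$$
Since $Y=1-2a+O(a^2)$,
$$
E_ja^n=(j-2k+3\sigma+3n)\,a^{n+1}+O(a^{n+2}).
$$

Let $P'=a^{-\sigma}Pa^\sigma$, so that $P'\Psi=0$. Substituting (11) in (7) and (8) gives $P'$ up to terms that raise the order by at least two. The coefficient of $a$ in $P'\Psi=0$ then determines $\sigma$:

| Case | Leading part of $P'$ | $\sigma$ |
|---|---|---|
| $k\ge1$ | $k(k+1)E_2$ | $2(k-1)/3$ |
| $k=-1$ | $E_1+2a$ | $-5/3$ |
| $k\le-2$ | $E_1$ | $(2k-1)/3$ |

The case $k=-1$ is special because $1/\ell$ takes the value $-1$ there, whereas it has a simple zero at each $k\le-2$.

**The coefficients.** In every case $\sigma$ is rational, so $E_j$ has degree $1$. By (10), so does $P'$. Moreover,
$$P'a^n=\rho\, n\,a^{n+1}+O(a^{n+2})$$
for a nonzero rational $\rho$. The equation $P'\Psi=0$ is therefore the recursion
$$
\rho\, n\,\Psi_n=-\sum_{i<n}\Psi_i\,[a^{n+1}](P'a^i)\qquad(n\ge1).
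$$
The coefficient $[a^{n+1}](P'a^i)$ lies in $Z_{n-i}$, because $P'$ has degree $1$. By induction $\Psi_n\in Z_n$, so $\Psi\in\mathcal W$.

**Return to $\gamma$.** We check that the expansion of $m$ is a constant multiple of $a^{\beta_k}$ times an element of $\mathcal W$ with constant term $1$.

- For $k\ge1$, the unknown is $m$ itself, and $\sigma=\beta_k$.
- For $k=-1$, the operator taking $w$ to $m$ has degree $0$ and leading part $-2$. Again $\sigma=\beta_k$.
- For $k\le-2$, that operator has degree $1$ and leading part $2E_2/(k(k+1))$. Here $E_21=a+O(a^2)$, so the exponent of $m$ is exactly $\sigma+1=\beta_k$.

Finally, after conjugation by $a^{\beta_k}$, the operator $YD_0Y^{-1}$ is $k$ plus an operator of degree $1$. By (6), $\Delta_k\gamma$ has the expansion $S_ka^{\beta_k+1}\Phi_k$, with $\Phi_k\in\mathcal W$ and $\Phi_k(0)=1$. This proves parts 2 and 3. $\blacksquare$

**A check.** With $Y=1-2a+14a^2+(16\zeta(3)-160)a^3+\cdots$, two steps of the recursion give
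$$
\Phi_{-1}=1+\tfrac{13}3a+\Bigl(\tfrac83\zeta(3)-\tfrac{142}9\Bigr)a^2+\cdots,\qquad
\Phi_{1}=1-\tfrac{14}3a+\Bigl(\tfrac{329}9-\tfrac83\zeta(3)\Bigr)a^2+\cdots.
$$
These agree with the series $d(a)/d(0)$ and $e(a)/e(0)$ of [2], which were obtained there by summing over all the poles of $H$.
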